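\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic}
\usepackage{algorithm}

\newcommand{\E}{\mathrm{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fav}{\mathrm{fav}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}{Fact}

\title{Clearing Markets Privately}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether market-clearing prices can be published with differential privacy, a question that Ghosh and Roth raised for two-sided markets for personal data. There are $m$ goods, each with a price in $\{0,\ldots,R\}$. Every trader takes what she most prefers at the published prices, and supply should nearly equal demand for \emph{every} good.

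Our main result is that when goods are substitutes, privacy costs only a polylogarithmic imbalance per good, whatever the volume of trade. We give two algorithms:
\begin{enumerate}
\item For unit-demand buyers and unit-supply sellers, the ordinary ascending auction, with noise added to the supply at each price level, is $(\epsilon,\delta)$-private with imbalance $O(\log(mR)\log(mR/\delta)/\epsilon)$.
\item For all bounded substitutes demands that obey the law of aggregate demand, an exponential-time algorithm is $\epsilon$-private with imbalance $O(\log^2 m\log(mR)/\epsilon)$.
\end{enumerate}
Earlier guarantees lost a polynomial in the number of goods or in the precision of the prices. We obtain a private exchange for many analysts and many populations, and we reduce the school capacity needed for private stable matching from about $\sqrt m$ to polylogarithmic.

Finally, we show that under $\epsilon$-privacy a logarithmic imbalance is necessary, and that without substitutes the imbalance can be forced up to $\Omega(m/\epsilon)$.
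\end{abstract}

\section{Introduction}
A price is a statistic of the people who trade at it. The admission cutoff of a school is some student's exam score, and the going rate for a medical record is some patient's cost for giving hers up. Markets publish such numbers in order to function. This is especially awkward in a market for personal data, where a person's asking price may reveal the fact that she is being paid to share.

Ghosh and Roth \cite{GR11} founded the theory of such markets on the case of one analyst and one population. They closed by asking whether clearing prices can be computed privately when many analysts compete for the data of many populations. The question makes sense for any market, and it has since been studied for auctions \cite{HHRRW14}, for school choice \cite{KMRW15} and for packing problems \cite{HHRW16,HZ18}. In this paper we answer it, up to logarithmic factors, for markets in which goods are substitutes.

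Three features of clearing prices make them harder to release than an ordinary statistic:
\begin{enumerate}
\item One trader can move all of them. A new buyer displaces a second, who displaces a third, and the chain may pass through every good.
\item The algorithms that find them consult each trader many times. In an ascending auction a buyer may change her bid on the order of $mR$ times, and a composition argument charges her for every change.
\item Accuracy on average is not enough. A school that receives twice as many students as it has seats is not helped by the other schools being in balance.
\end{enumerate}

\subsection{Prices as Private Statistics}
Private prices deliver several things at once. Suppose that they are posted and that every trader takes her favorite option. No trader envies a trade that was open to her. The trades of everyone else, taken together, reveal little about her; this is joint differential privacy \cite{KPRU14,HHRRW14}. Since she can hardly move the prices, she also gains little by lying \cite{MT07}. The remaining cost is the gap between supply and demand, and this is the quantity we study.

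\subsection{Results}
Our main result (Theorem \ref{thm:main}) concerns the ascending auction of Kelso and Crawford \cite{KC82}, of which deferred acceptance \cite{GS62} is an instance. We make one change: whenever a good reaches a new price, its supply is perturbed by fresh noise. We prove that the \emph{final} prices are $(\epsilon,\delta)$-differentially private for every unit-demand buyer and unit-supply seller, while every good clears to within
$$O\left(\frac{\log(mR)\log(mR/\delta)}{\epsilon}\right)$$
units, apart from ties. There is no prior and no limit on the length of preference lists. Utilities need not be quasilinear, and the other traders may have arbitrary substitutes demands. The proof does not follow the run of the auction. It treats the outcome as a least fixed point, and reveals the noise in the order of the protected trader's own preferences.

Section \ref{sec:mechs} derives two mechanisms. The first is a two-sided exchange for data with private prices, which is approximately truthful for individuals and loses only polylogarithmically many trades per good. The second is a private school-choice mechanism whose outcome is exactly stable once each capacity is lowered by a polylogarithmic amount.

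We then treat general traders (Theorem \ref{thm:pure}). If demands are substitutes and obey the law of aggregate demand, as the demands of all gross substitutes valuations do, then pure $\epsilon$-privacy is possible with imbalance $O(k\log^2m\log(mR)/\epsilon)$, where $k$ bounds the size of one trade. This algorithm takes exponential time, and we do not know an efficient one of the same generality.

Lastly, Section \ref{sec:lower} shows that pure privacy requires imbalance $\Omega(\log(mR)/\epsilon)$ on all but very coarse price grids, and that it requires $\Omega(m/\epsilon)$ if the substitutes condition alone is dropped.

\subsection{Related Work}
\subsubsection{Differential Privacy and Market Clearing}
Two papers are closest to this one. Hsu, Huang, Roth, Roughgarden and Wu \cite{HHRRW14} run an ascending auction on private counters. For $n$ unit-demand buyers with values in $[0,1]$, they lose $\alpha n$ in welfare when each good has supply $\tilde\Omega(1/(\alpha^3\epsilon))$, and they extend the method to gross substitutes. Their algorithm is efficient and purely private. It relies on coarse price increments, of order $\alpha$, to limit the number of bids. Our bounds depend logarithmically on the increment, and supply $\tilde O(1/(\alpha\epsilon))$ suffices.

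Kannan, Morgenstern, Roth and Wu \cite{KMRW15} compute private admission cutoffs for $m$ schools. With unrestricted preference lists, they need capacities $\tilde\Omega(\sqrt m/(\alpha\epsilon))$ in order to leave only an $\alpha$ fraction of seats empty. We remove the factor $\sqrt m$.

Dual methods give private prices for convex programs \cite{HHRW16}. For general packing problems, where one agent may use every resource, supply $\tilde\Theta(\sqrt m/(\alpha\epsilon))$ is necessary and sufficient \cite{HZ18}.

\subsubsection{Markets for Private Data}
Much of the work after \cite{GR11} concerns its impossibility theorem for valuations that are both sensitive and unbounded. Fleischer and Lyu \cite{FL12} avoid it with a known prior. Nissim, Vadhan and Xiao \cite{NVX14} strengthen it, and then avoid it for monotonic valuations. Chaudhuri and Courtade \cite{CC25} change the notion of neighboring inputs. These papers have a single buyer. We do not contradict the impossibility theorem: our exchange bounds what prices leak about a bid, but does not pay for that leakage.

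\subsubsection{Substitutes and Large Markets}
The description of an ascending process as a least fixed point is standard, as is the law of aggregate demand \cite{KC82,HM05}. The view of cutoffs as prices is developed in \cite{AL16}. Incentive guarantees for large markets commonly assume random preferences or a fixed set of goods \cite{KP09,AB19}. Uncertain supply has been used to limit strategic influence by Swinkels \cite{Swi01} and by Cole and Tao \cite{CT16}. Our argument depends on redrawing the supply at each price level.

\subsubsection{Relationship to the Differential Privacy Literature}
With one good, our auction is a form of the sparse vector technique \cite{DR14}, in which Gumbel noise has been used before \cite{Dur23}. The idea of bounding privacy loss by an accumulated stopping probability comes from the set cover analysis of Gupta et al.\ \cite{GLMRT10}; see also \cite{KMS21,CL23}. Those arguments limit how many times a participant is selected. In an auction she may be accepted and then displaced at every good, so they do not apply along the run.

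Our second algorithm corrects geometrically fewer coordinates in each round, as Ghazi, Kumar and Manurangsi \cite{GKM21} do for query release. The counting in Lemma \ref{lem:repair} resembles the locality argument for push algorithms on graphs \cite{ACL06}. Our lower bounds are packing arguments \cite{HT10}.

\section{Preliminaries}
\subsection{Markets}
There are $m\ge2$ goods, and price vectors lie in $\Lambda=\{0,\ldots,R\}^m$ with $R\ge1$. Vectors are compared coordinatewise, and $e_j$ is the $j$th unit vector. A \emph{trader} is a function $d:\Lambda\to\bR^m$ giving her net demand, with sales counted negatively. Her \emph{size} is $\max_p\|d(p)\|_1$. A \emph{market} is a finite list of traders. Its \emph{excess demand} is $z=b+\sum_id_i$, where $b$ is a public function, such as the negative of a fixed supply.

\begin{definition}
A function $z:\Lambda\to\bR^m$ satisfies \emph{substitutes} if $z_j(p)\le z_j(q)$ whenever $p\le q$ and $p_j=q_j$. It satisfies the \emph{law of aggregate demand} if $\sum_jz_j(q)\le\sum_jz_j(p)$ whenever $p\le q$.
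\end{definition}

Both properties are preserved by nonnegative combinations. In a \emph{substitutes market}, $b$ and all traders satisfy substitutes.

\begin{definition}
The \emph{imbalance} of good $j$ at $p$ is
$$u_j(p)=\max\big\{0,\ z_j(p)\one[p_j<R],\ -z_j(p)\one[p_j>0]\big\}.$$
The vector $p$ is \emph{$t$-clearing} if $u_j(p)\le t$ for all $j$. The market has \emph{granularity} $\kappa\ge0$ if $z_j(p-e_j)-z_j(p)\le\kappa$ whenever $p_j>0$.
\end{definition}

Granularity measures ties. If many buyers leave a good at the same price increment, then even a non-private algorithm may be unable to clear it. In our applications ties contribute at most $1$, and no privacy claim depends on them.

\begin{definition}
A \emph{ranking} is an injective map $\rho$ from pairs $(j,r)\in[m]\times\{0,\ldots,R\}$ to nonzero reals. Let $\rho^*(p)=\max_j\rho(j,p_j)$. If $\rho^*(p)>0$, let $\fav(p)=(j,p_j)$ be the maximizing pair and let $w(p)=e_j$. Otherwise $\fav(p)$ is undefined and $w(p)=0$.

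A \emph{unit buyer} is a trader $d=w$ whose ranking decreases in $r$. A \emph{unit seller} is a trader $d=-w$ whose ranking increases in $r$. A trader has \emph{weight} $k$ if she is a nonnegative combination of unit buyers and sellers, with coefficients summing to at most $k$.
\end{definition}

Raising other prices cannot draw a unit buyer away from good $j$, nor a unit seller towards it, so both satisfy substitutes. Since $\rho^*$ is monotone, both also satisfy the law of aggregate demand. A trader who places $k$ unit bids has weight $k$, and the expected demand of a random unit buyer has weight $1$.

\subsection{Differential Privacy}
\begin{definition}[\cite{DMNS06,DR14}]
An algorithm $M$ is \emph{$(\epsilon,\delta)$-differentially private} for a class of traders if
$$\Pr[M(D')\in S]\le e^\epsilon\Pr[M(D)\in S]+\delta$$
for every event $S$, whenever $D'$ is obtained from $D$ by adding or removing one trader of that class. When $\delta=0$ we say that $M$ is \emph{$\epsilon$-differentially private}, or purely private.
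\end{definition}

Throughout, $0<\epsilon\le1$ and $0<\beta<1$. Privacy parameters add when algorithms are run in sequence \cite{DR14}. We also use the exponential mechanism.

\begin{fact}[\cite{MT07}]\label{fact:em}
Let $Q$ be a finite set, and suppose that one trader changes each score $\Phi(q)$, $q\in Q$, by at most $k$. Sampling $q$ with probability proportional to $\exp(-\epsilon\Phi(q)/(2k))$ is $\epsilon$-differentially private. With probability at least $1-\beta$ it gives $\Phi(q)\le\min\Phi+(2k/\epsilon)\ln(|Q|/\beta)$.
\end{fact}

\subsection{Ascending Prices}
Fix real \emph{thresholds} $\nu_{j,r}$ for $r<R$, and put $\nu_{j,R}=\infty$. Call $q$ \emph{$z$-feasible} if $z_j(q)\le\nu_{j,q_j}$ for all $j$. The \emph{ascending process} starts at $p=0$. While some good has $z_j(p)>\nu_{j,p_j}$, it raises the price of one such good by $1$.

\begin{fact}\label{fact:least}
If $z$ satisfies substitutes, the process ends within $mR$ steps at a feasible $p$ with $p\le q$ for every feasible $q$. Moreover, $z_j(p-e_j)>\nu_{j,p_j-1}$ whenever $p_j>0$.
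\end{fact}
\begin{proof}
No price passes $R$, so the process ends within $mR$ steps, and it ends at a feasible vector. Let $q$ be feasible and suppose that the current vector satisfies $p\le q$. If $p_j=q_j$ then $z_j(p)\le z_j(q)\le\nu_{j,p_j}$, so $j$ is not raised. Hence $p\le q$ throughout.

At the end, $p-e_j$ is therefore infeasible. For $l\ne j$ we have $z_l(p-e_j)\le z_l(p)\le\nu_{l,p_l}$, so the violated constraint is that of good $j$.
\end{proof}

\begin{fact}\label{fact:conserve}
Let $z$ satisfy substitutes and the law of aggregate demand. For any $p,q$ and $U=\{j:q_j>p_j\}$, we have $\sum_{j\in U}z_j(q)\le\sum_{j\in U}z_j(p)$.
\end{fact}
\begin{proof}
Let $o$ be the coordinatewise maximum of $p$ and $q$. Substitutes gives $z_j(q)\le z_j(o)$ for $j\in U$, and $z_j(p)\le z_j(o)$ for $j\notin U$. Subtracting the latter inequalities from $\sum_jz_j(o)\le\sum_jz_j(p)$ gives $\sum_{U}z_j(o)\le\sum_{U}z_j(p)$.
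\end{proof}

\section{A Private Ascending Auction}\label{sec:auction}
Our auction is the ascending process with random thresholds, drawn from the Gumbel distribution function
$$F(x)=\exp(-e^{-\gamma x}).$$
A trusted administrator runs it on sealed bids and publishes only the final prices.

\begin{algorithm}[H]
\textbf{NoisyAscent}$(z,\gamma)$:
\begin{algorithmic}
\STATE \textbf{Draw} $\nu_{j,r}\sim F$ independently for all $j\in[m]$ and $r<R$. \textbf{Let} $\nu_{j,R}=\infty$ and $p=0$.
\STATE \textbf{While} some $j$ has $z_j(p)>\nu_{j,p_j}$, increase $p_j$ by $1$.
\STATE \textbf{Output} $p$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $0<\delta<1$, and set
$$\gamma=\frac{\epsilon}{k\ln(30mR/\delta^2)},\qquad t=\frac{\ln(2mR/\beta)}{\gamma}.$$
On substitutes markets, NoisyAscent has the following properties.
\begin{enumerate}
\item It is $(\epsilon,\delta)$-differentially private for traders of weight $k$.
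\item With probability at least $1-\beta$, its output satisfies, for every $j$,
\begin{equation}\label{eq:acc}
z_j(p)<t\ \text{ if }p_j<R,\qquad z_j(p-e_j)>-t\ \text{ if }p_j>0.
\end{equation}
In particular, $p$ is then $(t+\kappa)$-clearing if the market has granularity $\kappa$.
\end{enumerate}
\end{theorem}

Write $P(z)$ for the output. We prove the two directions of the privacy inequality separately.

\subsection{More Demand Makes No Outcome Much Less Likely}
This direction needs only the substitutes condition.

\begin{lemma}\label{lem:down}
Let $z\le z'$ both satisfy substitutes, with $\|z'(p)-z(p)\|_1\le\theta$ for all $p$. Then for every $p$,
$$\Pr[P(z')=p]\ge e^{-\gamma\theta}\Pr[P(z)=p].$$
\end{lemma}
\begin{proof}
Suppose that $p$ is $z$-feasible and $q\le p$. If $q_j=p_j$ then $z_j(q)\le z_j(p)\le\nu_{j,q_j}$. So $q$ can fail to be feasible only at a good with $q_j<p_j$. Let $B_z$ be the event that every $q\le p$ other than $p$ has a good $j$ with $q_j<p_j$ and $z_j(q)>\nu_{j,q_j}$. By Fact \ref{fact:least}, $P(z)=p$ exactly when $p$ is $z$-feasible and $B_z$ holds. These two events involve disjoint sets of thresholds, so
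$$\Pr[P(z)=p]=\Pr[B_z]\prod_{j:\,p_j<R}\big(1-F(z_j(p))\big).$$
The same formula holds for $z'$, and $B_z\subseteq B_{z'}$.

By concavity, $1-e^{-\lambda h}\ge\lambda(1-e^{-h})$ for $\lambda\in[0,1]$ and $h\ge0$. Hence $1-F(x+y)\ge e^{-\gamma y}(1-F(x))$ for $y\ge0$. Applying this to each factor proves the lemma.
\end{proof}

The lemma already controls incentives, even for traders who want complicated bundles.

\begin{corollary}\label{cor:tv}
In a substitutes market, consider a trader of size at most $k$ who only buys or only sells. Removing her changes the distribution of prices by at most $\gamma k$ in total variation. Replacing her by another such trader changes it by at most $2\gamma k$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:down}, one of the distributions with and without her is pointwise at least $e^{-\gamma k}\ge1-\gamma k$ times the other. The second claim follows by the triangle inequality.
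\end{proof}

\subsection{More Demand Makes No Event Much More Likely}
Corollary \ref{cor:tv} is not yet a privacy guarantee, since it allows the prices to expose a trader completely with probability $\gamma k$. The next lemma rules this out. It rests on one observation: at a price vector where a trader's favorite pair is $a$, all the other pairs are ranked below $a$. So if we reveal thresholds from the bottom of her ranking upwards, we know what the threshold of $a$ must exceed before we see it.

\begin{lemma}\label{lem:up}
Let $w$ come from the ranking of a unit buyer or a unit seller. Suppose that $z$ and $z'=z+\theta w$ both satisfy substitutes, where $0<2\gamma\theta<1$. Then for every $S\subseteq\Lambda$,
$$\Pr[P(z')\in S]\le\Pr[P(z)\in S]^{1-2\gamma\theta}\,\big(2\sqrt{mR}\big)^{2\gamma\theta}.$$
\end{lemma}
\begin{proof}
Write $P=P(z)$ and $P'=P(z')$. Call a pair $a=(j,r)$ \emph{live} if $r<R$ and $\rho(a)>0$. For a live pair define
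$$\tau_a=\min\big\{z_j(q):\ \fav(q)=a,\ \text{and }z_l(q)\le\nu_{l,q_l}\text{ for all }l\ne j\big\},\qquad h_a=e^{-\gamma\tau_a}.$$
If the set is empty, then $\tau_a=\infty$ and $h_a=0$. These quantities have two properties.
\begin{enumerate}
\item[(a)] $\tau_a$ depends only on the thresholds of pairs ranked below $a$, and is nonincreasing in each of them. Given those thresholds, $\nu_a<\tau_a$ has probability $F(\tau_a)=e^{-h_a}$.
\item[(b)] Some $z$-feasible $q$ has $\fav(q)=a$ if and only if $\nu_a\ge\tau_a$. Some $z'$-feasible $q$ has $\fav(q)=a$ if and only if $\nu_a\ge\tau_a+\theta$.
\end{enumerate}
The second part of (b) holds because $z'(q)=z(q)+\theta e_j$ whenever $\fav(q)=a$.

\medskip\noindent\emph{Step 1: describing an outcome.} Fix $p$. Let $A(p)$ be the set of pairs $(j,r)$ with $r<p_j$ that equal $\fav(q)$ for some $q\le p$. All of these pairs are live. Let $G$ be the event that every $z$-feasible $q\le p$ other than $p$ has a favorite, and that this favorite lies in $A(p)$. We claim that
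\begin{align}
P'=p\ &\Longrightarrow\ p\text{ is $z$-feasible, $G$ holds, and }\nu_a<\tau_a+\theta\text{ for all }a\in A(p);\label{eq:imp1}\\
P=p\ &\Longleftarrow\ p\text{ is $z$-feasible, $G$ holds, and }\nu_a<\tau_a\text{ for all }a\in A(p).\label{eq:imp2}
\end{align}

For \eqref{eq:imp1}, suppose that $P'=p$. Then $p$ is $z$-feasible because $z\le z'$. If $\nu_a\ge\tau_a+\theta$ for some $a=(j,r)\in A(p)$, then (b) gives a $z'$-feasible $q$ with $q_j<p_j$, contrary to Fact \ref{fact:least}. Now suppose that some $q$ violates $G$. If $\fav(q)$ is undefined, then $z'(q)=z(q)$. Otherwise $\fav(q)=(j,p_j)$ for some $j$. In that case $z'(q)$ and $z(q)$ differ only at $j$, and $z'_j(q)\le z'_j(p)\le\nu_{j,p_j}$. Either way $q$ is $z'$-feasible, again contrary to Fact \ref{fact:least}.

For \eqref{eq:imp2}, feasibility of $p$ gives $P\le p$. If $P\ne p$, then $a=\fav(P)$ lies in $A(p)$ by $G$, and (b) gives $\nu_a\ge\tau_a$, a contradiction.

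\medskip\noindent\emph{Step 2: removing the shifts.} Condition on all thresholds outside $A(p)$. This determines whether $p$ is $z$-feasible. List $A(p)$ as $a_1,\ldots,a_L$ in increasing order of rank, and let $\E_l$ denote expectation given also $\nu_{a_1},\ldots,\nu_{a_l}$. Put
$$W_l=\E_l\Big[\one[G]\prod_{i>l}\one[\nu_{a_i}<\tau_{a_i}+\theta]\Big].$$
Lowering a threshold shrinks the set of feasible vectors, which preserves $G$. By (a), it also can only raise each $\tau_a$. Since the thresholds are independent, $W_l$ is a nonincreasing function of $\nu_{a_l}$.

Write $a=a_l$. By (a), $\tau_a$ is a constant under $\E_{l-1}$. Therefore
\begin{align*}
W_{l-1}&=F(\tau_a+\theta)\,\E_{l-1}[W_l\mid\nu_a<\tau_a+\theta]\\
&\le F(\tau_a+\theta)\,\E_{l-1}[W_l\mid\nu_a<\tau_a]\\
&=\frac{F(\tau_a+\theta)}{F(\tau_a)}\,\E_{l-1}\big[\one[\nu_a<\tau_a]\,W_l\big].
\end{align*}
The ratio equals $\exp((1-e^{-\gamma\theta})h_a)$, which is at most $e^{\gamma\theta h_a}$. Applying this for $l=1,\ldots,L$ in turn gives
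$$W_0\le\E_0\Big[\one[G]\prod_{a\in A(p)}\one[\nu_a<\tau_a]\,e^{\gamma\theta h_a}\Big].$$
Multiply by the indicator that $p$ is $z$-feasible and take expectations. Use \eqref{eq:imp1} on the left and \eqref{eq:imp2} on the right, and sum over $p\in S$. The result is
\begin{equation}\label{eq:Y}
\Pr[P'\in S]\le\E\big[\one[P\in S]\,e^{\gamma\theta Y}\big],\qquad\text{where }Y=\sum_{a\in A(P)}h_a.
\end{equation}

\medskip\noindent\emph{Step 3: bounding $Y$.} Order the live pairs by rank. We claim that $A(P)$ lies inside a run of consecutive live pairs, all of which have $\nu_a<\tau_a$.

For a buyer, $\rho^*$ is nonincreasing. Each $a\in A(P)$ is the favorite at some $q\le P$, and is not one of the pairs $(j,P_j)$. Hence $\rho(a)>\rho^*(P)$. On the other hand, every $z$-feasible $q$ satisfies $q\ge P$, and so $\rho^*(q)\le\rho^*(P)$. By (b), every live pair with $\rho(a)>\rho^*(P)$ has $\nu_a<\tau_a$. These pairs form the required run. For a seller, $\rho^*$ is nondecreasing, and the same argument applies to the live pairs with $\rho(a)<\rho^*(P)$.

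Now fix a live pair as a starting point, and reveal the thresholds in increasing order of rank. By (a), the running product of the factors $\one[\nu_a<\tau_a]e^{h_a}$ from that starting point is a nonnegative martingale of mean $1$. By the maximal inequality, it ever reaches $e^y$ with probability at most $e^{-y}$. There are at most $mR$ starting points, so $\Pr[Y\ge y]\le mRe^{-y}$ for $y>0$. It follows that
$$\E[e^{Y/2}]\le\int_0^\infty\min\{1,mR/x^2\}\,dx=2\sqrt{mR}.$$
H\"older's inequality applied to \eqref{eq:Y} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $S$, and for a market $D$ let $x(D)=\Pr[\text{output}\in S]/(2\sqrt{mR})\le1/2$. Note that $2\gamma k<1$.

Suppose first that $D'$ is obtained from $D$ by adding or removing $\theta$ times a unit trader, where $0<\theta\le k$. If this raises excess demand, Lemma \ref{lem:up} gives $x(D')\le x(D)^{1-2\gamma\theta}$. If it lowers excess demand, Lemma \ref{lem:down} gives $x(D')\le e^{\gamma\theta}x(D)$. This implies the same bound, because $x(D)\le e^{-1/2}$.

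A trader of weight $k$ can be added or removed in such steps, with $\sum_l\theta_l\le k$, and every intermediate market is a substitutes market. Since $\prod_l(1-2\gamma\theta_l)\ge1-2\gamma k$, we get $x(D')\le x(D)^{1-2\gamma k}$. Writing $\pi$ and $\pi'$ for the probabilities of $S$ under $D$ and $D'$, this says
$$\pi'\le\pi^{1-2\gamma k}(4mR)^{\gamma k}.$$
If $\pi\ge\delta/e$, the right side is at most $\pi\,(4e^2mR/\delta^2)^{\gamma k}\le e^\epsilon\pi$. The right side increases with $\pi$, so for $\pi<\delta/e$ it is at most $e^\epsilon\delta/e\le\delta$. This proves privacy.

For accuracy, each finite threshold satisfies $\Pr[\nu\ge t]\le e^{-\gamma t}$ and $\Pr[\nu\le-t]=\exp(-e^{\gamma t})\le e^{-\gamma t}$. So with probability at least $1-\beta$, all $mR$ of them lie in $(-t,t)$. Then \eqref{eq:acc} follows from Fact \ref{fact:least}.
\end{proof}

\section{Deriving Mechanisms for Two-Sided Markets}\label{sec:mechs}
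\subsection{Many Analysts and Many Populations}
We now return to the market that Ghosh and Roth asked about. There is one good for each analyst and each population: the use of one record from that population in that analyst's study. Individual $i$ joins at most one study, and has a cost $c_{ij}\ge0$ for supplying good $j$. Her costs may be correlated with her record in any way. Each analyst submits bids, where bid $i$ asks for one record and values good $j$ at $v_{ij}\in[0,1]$. The money price of good $j$ is $p_j/R$. We encode a good that an individual cannot supply by a cost above $1$, so her population is also part of her private report.

Let $N$ be a public upper bound on the total number of individuals and bids. Fix $0<\eta<1$ and $0<\delta\le\beta/N$.

\begin{algorithm}[H]
\textbf{DataExchange}$(c,v)$:
\begin{algorithmic}
\STATE \textbf{Let} $R=\lceil3Nm/(\eta\beta)\rceil$, and let $\gamma,t$ be as in Theorem \ref{thm:main} with $k=1$.
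\STATE \textbf{Draw} each $\xi_{ij}$ independently and uniformly from $(0,\eta)$.
\STATE \textbf{Rank} pairs by $r/R-c_{ij}-\xi_{ij}$ for an individual, and by $v_{ij}-\xi_{ij}-r/R$ for a bid.
\STATE \textbf{Publish} the output $p$ of NoisyAscent, with $b_j=-t$ for all $j$.
\STATE \textbf{Assign} each individual and each bid its favorite good, if any, at the published price.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:exchange}
DataExchange runs in time polynomial in $N,m,1/\eta$ and $1/\beta$, and has the following properties.
\begin{enumerate}
\item The prices are $(\epsilon,\delta)$-differentially private for every individual and every bid.
\item Every truthful individual has nonnegative utility, within $\eta$ of the best available at the published prices. Misreporting raises her expected utility by at most $2\gamma+\eta$.
\item With probability at least $1-3\beta$, demand minus supply lies in $[0,2t]$ for every good. In that event the charges to the bids cover the payments to the individuals, and the gains from trade are within $2mt+N\eta$ of the optimum.
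\end{enumerate}
\end{theorem}
\begin{proof}
With probability $1$ the rankings define unit sellers and buyers. Part 1 is then Theorem \ref{thm:main}, and the running time follows from Fact \ref{fact:least}.

Let $U_i(p)\in[0,1]$ be the best utility available to trader $i$ at $p$, including the option of not trading. Her ranking understates the utility of each trade by less than $\eta$, so her assignment is worth at least $\max\{0,U_i(p)-\eta\}$. No report earns more than $U_i(p)$. By Corollary \ref{cor:tv}, a change of report moves $\E[U_i(p)]$ by at most $2\gamma$. This proves part 2.

Call trader $i$ \emph{marginal} at $p$ if $d_{ij}(p-e_j)\ne d_{ij}(p)$ for some $j$ with $p_j>0$. For fixed $p$ and $j$, and given her other perturbations, this confines $\xi_{ij}$ to an interval of length $1/R$. The prices computed without trader $i$ are independent of her perturbations, so she is marginal at those prices with probability at most $m/(\eta R)$. Apply Theorem \ref{thm:main} for each fixed value of the perturbations and average. She is then marginal at the actual prices with probability at most $em/(\eta R)+\delta\le2\beta/N$.

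So with probability at least $1-3\beta$, no trader is marginal and \eqref{eq:acc} holds. Demand minus supply for good $j$ is $z_j(p)+t$. This is below $2t$ if $p_j<R$, and positive if $p_j>0$. Nothing is demanded at $p_j=R$ and nothing is supplied at $p_j=0$, so it lies in $[0,2t]$ in all cases. In particular the charges cover the payments.

Finally, prices cancel in any balanced set of trades, so the optimal gains from trade are at most $\sum_iU_i(p)$. This is at most $N\eta$ plus the total utility of the assignments. Since the charges cover the payments, that total is at most the assigned values minus the assigned costs. At most $2mt$ assigned bids go unfilled, and each has value at most $1$.
\end{proof}

\begin{remark}
An analyst is billed for what he demands, and may receive up to $2t$ fewer records of each good. His bill is therefore a function of the prices and his own bids, and does not reveal the exact number of sellers. If the administrator runs each study with $\epsilon'$-differential privacy and keeps individual payments confidential, then everything the analysts see is $(\epsilon+\epsilon',\delta)$-differentially private in each individual's record, population and costs together. Utility in part 2 counts the cost of the study, and not the additional $\epsilon$ spent on finding prices.
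\end{remark}

The same argument covers the setting of \cite{HHRRW14}, with $N$ buyers and a public supply $s$ of each good. Take $b_j=t-s$. With probability at least $1-3\beta$, no good is oversold, and each good with a positive price has at most $2t$ unsold copies. For $s>2t$ there are at most $N/(s-2t)$ such goods. The optimal welfare is at most $\sum_iU_i(p)+s\sum_jp_j/R$, so the loss is at most $N\eta+2tN/(s-2t)$. Thus supply $O(t/\alpha)$ suffices for a loss of $\alpha N$.

\subsection{Stable Matching}
School $j$ has capacity $C_j\ge1$ and gives the students distinct scores in $\{0,\ldots,R-1\}$. Each student strictly ranks any subset of the schools. Her list and her scores are private. Prices are now cutoffs: a student attends the best school on her list whose cutoff her score meets. A matching is \emph{stable} if no student prefers a school that has an empty seat or has admitted someone with a lower score.

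\begin{theorem}\label{thm:schools}
Let $\gamma,t$ be as in Theorem \ref{thm:main} with $k=1$, and run NoisyAscent with $b_j=t-C_j$. The cutoffs are $(\epsilon,\delta)$-differentially private, and a student with utilities in $[0,1]$ gains at most $2\gamma$ in expectation by misreporting her list. With probability at least $1-\beta$, the resulting matching $\mu$ has the following properties.
\begin{enumerate}
\item It is exactly stable for some capacities $C'_j\in[C_j-2t-1,C_j]$.
\item Let $\mu^*$ be any stable matching for the true capacities, such as the school-optimal one. Each school $j$ scores every student in $\mu(j)$ above every student in $\mu^*(j)\setminus\mu(j)$.
\end{enumerate}
\end{theorem}
\begin{proof}
A student is a unit buyer. Give positive ranks to the pairs $(j,r)$ for which $j$ is on her list and $r$ is at most her score, ordered first by her preference for $j$ and then by lower $r$. Give the other pairs negative ranks that decrease in $r$. Privacy and the incentive bound now follow from Theorem \ref{thm:main} and Corollary \ref{cor:tv}.

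Distinct scores give granularity $1$. Let $n_j(p)$ be the enrollment of school $j$, which is $0$ if $p_j=R$. When \eqref{eq:acc} holds, $n_j(p)<C_j$ for all $j$, and $n_j(p)>C_j-2t-1$ if $p_j>0$. Set $C'_j=n_j(p)$ if $p_j>0$, and $C'_j=C_j$ otherwise. A student who prefers $j$ to her assignment has a score below $p_j$. So $j$ is full, and all its students have higher scores. This proves part 1.

For part 2, let $q_j$ be the lowest score in $\mu^*(j)$ if $j$ is full under $\mu^*$, and $0$ otherwise. By stability, the cutoffs $q$ induce $\mu^*$. Let $U=\{j:q_j>p_j\}$. Every school in $U$ is full under $\mu^*$, so Fact \ref{fact:conserve} gives $\sum_UC_j\le\sum_Un_j(p)$. Since $n_j(p)<C_j$, the set $U$ is empty, and $p\ge q$. A student in $\mu^*(j)$ thus has no new options at $p$, and she leaves $j$ only if her score is below $p_j$.
\end{proof}

If only incentives matter, $\gamma$ may be chosen freely. Giving up $O(\log(mR/\beta)/\gamma)$ seats per school then limits every student's gain from lying to $2\gamma$, on every preference profile.

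\section{Pure Privacy for General Substitutes}\label{sec:pure}
We now allow traders who cannot be described by rankings, and we remove $\delta$. Define the total imbalance above level $t$ by
$$\Phi_t(p)=\sum_j\max\{u_j(p)-t,\,0\}.$$
A trader of size $k$ changes $\Phi_t(p)$ by at most $k$. One use of the exponential mechanism brings this total down to about $km\log R/\epsilon$, but all of it might fall on a single good. The next lemma shows that such an error can be repaired by changing few prices. There are few such repairs, so one can be chosen privately with a smaller error.

\begin{lemma}\label{lem:repair}
Let $z$ satisfy substitutes and the law of aggregate demand, with granularity $\kappa$. For any $p$, any $t\ge0$ and any $\Delta>0$, some $(t+\Delta+\kappa)$-clearing vector $q$ differs from $p$ in at most $\Phi_t(p)/\Delta$ coordinates.
\end{lemma}
\begin{proof}
Set $\nu_{j,r}=-(t+\Delta)$ for $r<p_j$, and $\nu_{j,r}=t+\Delta+\kappa$ for $p_j\le r<R$. Let $q$ be the result of the ascending process. By Fact \ref{fact:least} and granularity, $z_j(q)\le\nu_{j,q_j}$ for all $j$, and $z_j(q)>\nu_{j,q_j-1}-\kappa$ if $q_j>0$. So $q$ is $(t+\Delta+\kappa)$-clearing.

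The same inequalities give $z_j(q)\ge t+\Delta$ on $U=\{j:q_j>p_j\}$, and $z_j(q)\le-(t+\Delta)$ on $V=\{j:q_j<p_j\}$. Note that $p_j<R$ on $U$ and $p_j>0$ on $V$. Applying Fact \ref{fact:conserve} twice, the second time with $p$ and $q$ exchanged, we get
$$(t+\Delta)|U|\le\sum_{j\in U}z_j(p)\le\sum_{j\in U}u_j(p),\qquad
(t+\Delta)|V|\le-\sum_{j\in V}z_j(p)\le\sum_{j\in V}u_j(p).$$
Adding these and subtracting $t(|U|+|V|)$ gives $\Delta(|U|+|V|)\le\Phi_t(p)$.
\end{proof}

\begin{algorithm}[H]
\textbf{SparseRepair}$(z,k,\kappa,\epsilon,\beta)$:
\begin{algorithmic}
\STATE \textbf{Let} $T=\lfloor\log_2m\rfloor+1$, $\ \Delta=(4Tk/\epsilon)\ln(m(R+1)T/\beta)$, and $p^0=0$.
\FOR{$l=1,\ldots,T$}
\STATE \textbf{Let} $m_l=\lfloor m/2^{l-1}\rfloor$ and $t_l=l(\Delta+\kappa)$.
\STATE \textbf{Sample} $p^l$ from the vectors $q$ that differ from $p^{l-1}$ in at most $m_l$ coordinates, with probability proportional to $\exp(-\epsilon\Phi_{t_l}(q)/(2Tk))$.
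\ENDFOR
\STATE \textbf{Output} $p^T$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:pure}
SparseRepair is $\epsilon$-differentially private for traders of size at most $k$. If $z$ satisfies substitutes and the law of aggregate demand, with granularity $\kappa$, then with probability at least $1-\beta$ the output is $t$-clearing for
$$t=(T+1)(\Delta+\kappa)=O\left(\frac{k\log^2m\,\log(mR/\beta)}{\epsilon}+\kappa\log m\right).$$
\end{theorem}
\begin{proof}
Each round is $(\epsilon/T)$-differentially private by Fact \ref{fact:em}, which proves privacy.

Round $l$ has at most $(m(R+1))^{m_l}$ candidates, and $m_l\ge1$. By Fact \ref{fact:em} and a union bound, with probability at least $1-\beta$ every round $l$ selects a candidate whose score is within $m_l\Delta/2$ of the best. Assume that this happens.

We show by induction that every round has a candidate of score $0$. In round $1$ all vectors are candidates, and Lemma \ref{lem:repair} with $t=0$ supplies one. If round $l$ has one, then $\Phi_{t_l}(p^l)\le m_l\Delta/2$. Lemma \ref{lem:repair} then supplies a $t_{l+1}$-clearing vector that differs from $p^l$ in at most $\lfloor m_l/2\rfloor=m_{l+1}$ coordinates.

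Since $m_T=1$, we end with $\Phi_{t_T}(p^T)\le\Delta/2$. Every imbalance is therefore at most $t_T+\Delta/2$.
\end{proof}

\begin{corollary}
Consider a public supply and at most $N$ quasilinear buyers with gross substitutes valuations $2^{[m]}\to[0,1]$, none of whom demands more than $k\ge1$ goods at positive prices. For any $0<\eta<1$ there is an $\epsilon$-differentially private algorithm for prices with the following guarantee. Each buyer takes a lottery, determined by the prices and her own valuation, over bundles within $m\eta$ of optimal for her. With probability at least $1-\beta$, the expected demand of these lotteries has imbalance $O(k\log^2m\,\log(mN/(\eta\beta))/\epsilon)$ on every good.
\end{corollary}
\begin{proof}
Let $R=\lceil N/\eta\rceil$. Let $d_i(p)$ be the expected indicator vector of buyer $i$'s optimal bundle at prices $p/R+\xi$, where $\xi$ is uniform on $(0,\eta)^m$. This bundle is almost surely unique, and is within $m\eta$ of optimal at prices $p/R$. The function $d_i$ satisfies substitutes by the definition of gross substitutes \cite{KC82}, and quasilinear substitutes demands obey the law of aggregate demand \cite{HM05}. Given the other prices, she buys good $j$ exactly when its price is below a cutoff. So one increment of $p_j$ changes $d_{ij}$ by at most $1/(\eta R)\le1/N$, and Theorem \ref{thm:pure} applies with $\kappa=1$.
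\end{proof}

\section{Limits on Private Market Clearing}\label{sec:lower}
In this section $t\ge0$ is an integer, and an algorithm \emph{succeeds} on a market if its output is $t$-clearing with probability at least $1/2$.

\begin{fact}\label{fact:pack}
Suppose that $K$ markets are each obtained from one base market by adding $n$ traders, and that their sets of $t$-clearing prices are pairwise disjoint. If an $\epsilon$-differentially private algorithm succeeds on all of them, then $n\ge\ln(K/2)/\epsilon$.
\end{fact}
\begin{proof}
On the base market, each of the $K$ disjoint sets has probability at least $e^{-\epsilon n}/2$.
\end{proof}

We first show that Theorem \ref{thm:pure} is within a factor $O(\log^2m)$ of optimal for $k=1$, unless the price grid is very coarse.

\begin{proposition}\label{prop:log}
If an $\epsilon$-differentially private algorithm succeeds on all markets of unit buyers with a fixed supply and granularity $1$, then $2t+2\ge\min\{\sqrt R,\ \ln(m\sqrt R/4)/\epsilon\}$.
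\end{proposition}
\begin{proof}
Let $n=2t+2$, and assume that $n\le\sqrt R$. The base market has supply $t+1$ of each good and no buyers. For a good $j$ and an integer $0\le c<\lfloor R/n\rfloor$, add $n$ buyers who want only $j$, with highest acceptable prices $cn,\ldots,cn+n-1$. A $t$-clearing vector must then have $cn<p_j<(c+1)n$, and all other prices equal to $0$. This gives at least $m\sqrt R/2$ disjoint sets, and Fact \ref{fact:pack} applies.
\end{proof}

One might hope that small trades alone explain our upper bounds. The next theorem shows that the substitutes condition is needed. Its proof uses a chain of goods to spell out the digits of one price, so that clearing the first good reveals about $m$ bits.

\begin{theorem}\label{thm:nosub}
Let $m\ge3$ and $R\ge150m(t+1)$, and let $M$ be $\epsilon$-differentially private for traders of size at most $2$. Suppose that $M$ succeeds on every market of such traders that obeys the law of aggregate demand, has granularity $1$, and has a $1$-clearing price vector. Then $t+1\ge(m-3)\ln2/\epsilon$.
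\end{theorem}
\begin{proof}
Write $y=p/R$, and let $I_0=[0.2,0.4]$ and $I_1=[0.6,0.8]$. Let $g$ equal $0$ on $[0,0.2]\cup[0.55,0.6]$ and $1$ on $[0.4,0.45]\cup[0.8,1]$, with linear interpolation in between. Then $g$ is $10$-Lipschitz and maps each of $I_0,I_1$ onto $[0,1]$.

The base market has, for each $l\le m-2$, a group of $10(t+1)$ traders with demand $(g(y_l)-y_{l+1})(e_{l+1}-e_m)$. For $x\in\{0,1\}^{m-1}$ with $x_{m-1}=0$, let $\sigma_l$ be $y_l$ minus the point of $I_{x_l}$ nearest to it. Define $\psi_m=0$ and
$$\psi_l=\max\{-1,\ \min\{1,\ \psi_{l+1}+40\sigma_l\}\}\qquad(l=m-1,\ldots,1).$$
Market $x$ adds $t+1$ traders with demand $\psi_1\cdot(e_m-e_1)$.

We check that these markets meet the hypotheses. All traders have size at most $2$, and $\sum_jz_j=0$, so the law of aggregate demand holds. Each $z_j$ is $150m(t+1)$-Lipschitz in $y$ for the maximum norm, so the granularity is $1$. Working backwards from $l=m-1$, choose real $y_l\in I_{x_l}$ with $g(y_l)=y_{l+1}$ for $l\le m-2$. There $z=0$, and rounding to the grid gives a $1$-clearing vector.

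Now let $p$ be $t$-clearing in market $x$. For each $j<m$, we have $z_j\ge0$ when $y_j=0$ and $z_j\le0$ when $y_j=1$. So $|z_j(p)|\le t$ for all $j<m$. This gives $|\psi_1|<1$, and $|g(y_l)-y_{l+1}|\le0.1$ for $l\le m-2$.

Suppose that $|\psi_l|<1$ for some $l\le m-2$. Then $|\sigma_l|<0.05$. If $\sigma_l<0$, then $g(y_l)=0$, so $y_{l+1}\le0.1$ and $\sigma_{l+1}\le-0.1$. This forces $\psi_{l+1}=-1$ and then $\psi_l=-1$, a contradiction. If $\sigma_l>0$, then $g(y_l)=1$, and the same reasoning forces $\psi_l=1$. Hence $\sigma_l=0$ and $\psi_{l+1}=\psi_l$.

By induction, $y_l\in I_{x_l}$ for all $l\le m-2$. The $2^{m-2}$ markets therefore have disjoint sets of $t$-clearing prices, and Fact \ref{fact:pack} applies with $n=t+1$.
\end{proof}

This bound is tight up to a factor $O(\log R)$. On any such market, the exponential mechanism with score $\Phi_1$ succeeds with $t=O(m\log(R+1)/\epsilon)$.

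\section{Conclusion and Future Directions}
We have shown that markets for substitutes can be cleared privately with a polylogarithmic imbalance on every good, and that for unit traders the ascending auction itself does so once its supplies are noisy. Several questions remain:
\begin{enumerate}
\item Is there an efficient private algorithm with polylogarithmic imbalance for all gross substitutes valuations? Lemma \ref{lem:down} holds for them, but Lemma \ref{lem:up} uses a ranking.
\item What is the right power of the logarithm? A factor of $\log^2m$ separates Theorem \ref{thm:pure} from Proposition \ref{prop:log}.
\item Theorem \ref{thm:nosub} concerns pure privacy. Is the substitutes condition also needed for $(\epsilon,\delta)$-privacy when all trades are small?
\item Our auction hides its intermediate prices. Can a similar guarantee hold in an open auction, or in a market whose prices are updated as analysts arrive?
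\end{enumerate}

\begin{thebibliography}{99}
\small
\bibitem{ACL06} R.~Andersen, F.~Chung, and K.~Lang. Local graph partitioning using PageRank vectors. In \emph{FOCS}, 2006.
\bibitem{AB19} E.~Azevedo and E.~Budish. Strategy-proofness in the large. \emph{Review of Economic Studies}, 2019.
\bibitem{AL16} E.~Azevedo and J.~Leshno. A supply and demand framework for two-sided matching markets. \emph{Journal of Political Economy}, 2016.
\bibitem{CC25} S.~Chaudhuri and T.~Courtade. Managing correlations in data and privacy demand. arXiv:2509.02856, 2025.
\bibitem{CL23} E.~Cohen and X.~Lyu. The target-charging technique for privacy analysis across interactive computations. In \emph{NeurIPS}, 2023.
\bibitem{CT16} R.~Cole and Y.~Tao. Large market games with near optimal efficiency. In \emph{EC}, 2016.
\bibitem{Dur23} D.~Durfee. Unbounded differentially private quantile and maximum estimation. In \emph{NeurIPS}, 2023.
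\bibitem{DMNS06} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.
\bibitem{DR14} C.~Dwork and A.~Roth. The algorithmic foundations of differential privacy. \emph{Foundations and Trends in Theoretical Computer Science}, 2014.
\bibitem{FL12} L.~Fleischer and Y.-H.~Lyu. Approximately optimal auctions for selling privacy when costs are correlated with data. In \emph{EC}, 2012.
\bibitem{GS62} D.~Gale and L.~Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 1962.
\bibitem{GKM21} B.~Ghazi, R.~Kumar, and P.~Manurangsi. On avoiding the union bound when answering multiple differentially private queries. In \emph{COLT}, 2021.
\bibitem{GR11} A.~Ghosh and A.~Roth. Selling privacy at auction. In \emph{EC}, 2011. arXiv:1011.1375.
\bibitem{GLMRT10} A.~Gupta, K.~Ligett, F.~McSherry, A.~Roth, and K.~Talwar. Differentially private combinatorial optimization. In \emph{SODA}, 2010.
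\bibitem{HT10} M.~Hardt and K.~Talwar. On the geometry of differential privacy. In \emph{STOC}, 2010.
\bibitem{HM05} J.~Hatfield and P.~Milgrom. Matching with contracts. \emph{American Economic Review}, 2005.
\bibitem{HHRRW14} J.~Hsu, Z.~Huang, A.~Roth, T.~Roughgarden, and Z.~S.~Wu. Private matchings and allocations. In \emph{STOC}, 2014. arXiv:1311.2828.
\bibitem{HHRW16} J.~Hsu, Z.~Huang, A.~Roth, and Z.~S.~Wu. Jointly private convex programming. In \emph{SODA}, 2016.
\bibitem{HZ18} Z.~Huang and X.~Zhu. Near optimal jointly private packing algorithms via dual multiplicative weight update. In \emph{SODA}, 2018.
\bibitem{KMRW15} S.~Kannan, J.~Morgenstern, A.~Roth, and Z.~S.~Wu. Approximately stable, school optimal, and student-truthful many-to-one matchings (via differential privacy). In \emph{SODA}, 2015.
\bibitem{KMS21} H.~Kaplan, Y.~Mansour, and U.~Stemmer. The sparse vector technique, revisited. In \emph{COLT}, 2021.
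\bibitem{KPRU14} M.~Kearns, M.~Pai, A.~Roth, and J.~Ullman. Mechanism design in large games: incentives and privacy. In \emph{ITCS}, 2014.
\bibitem{KC82} A.~Kelso and V.~Crawford. Job matching, coalition formation, and gross substitutes. \emph{Econometrica}, 1982.
\bibitem{KP09} F.~Kojima and P.~Pathak. Incentives and stability in large two-sided matching markets. \emph{American Economic Review}, 2009.
\bibitem{MT07} F.~McSherry and K.~Talwar. Mechanism design via differential privacy. In \emph{FOCS}, 2007.
\bibitem{NVX14} K.~Nissim, S.~Vadhan, and D.~Xiao. Redrawing the boundaries on purchasing data from privacy-sensitive individuals. In \emph{ITCS}, 2014.
\bibitem{Swi01} J.~Swinkels. Efficiency of large private value auctions. \emph{Econometrica}, 2001.
\end{thebibliography}

\end{document}
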